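\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\cX}{\mathcal{X}}

\title{A short proof of the $p$-separation theorem for cyclic functional
causal models, with a correction to its statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-separation theorem of Ferradini, Gitton and Vilasini describes the
conditional independences shared by all consistent finite functional causal
models on a directed graph, which may have cycles. We give a short proof that
uses no earlier separation theorem. It reduces $p$-separation to a connectivity
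test in a pruned copy of the graph. Soundness then follows by factorizing a
product, and completeness by adding up the equations of one explicit model.
The statement itself needs a correction: with the definition as printed,
completeness fails on a graph with four vertices. For that definition we prove
soundness in full, and completeness whenever the conditioning set contains no
directed cycle. We prove both properties without any restriction once the
copies of conditioned vertices are also conditioned on, and likewise for the
edge-splitting definition that the same authors use for quantum models.
\end{abstract}

\tableofcontents

\section{Introduction}

A causal graph constrains the correlations that can be observed among its
variables. For acyclic graphs, the conditional independences it enforces are
exactly those given by $d$-separation~\cite{VP,GP}. Feedback changes the
picture. Spirtes~\cite{Spirtes} showed that $d$-separation can fail for
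nonlinear continuous models, and Neal~\cite{Neal} showed that it can fail for
binary models with unique solutions. The $\sigma$-separation of Forr\'e and
Mooij~\cite{FM} applies under stronger solvability assumptions.

Ferradini, Gitton and Vilasini~\cite{FGV} treat all finite models that have a
solution with positive probability. They cut the cycles open by means of
post-selected teleportation, and define $p$-separation as $d$-separation in one
of the resulting acyclic graphs. Their main theorem states that this notion is
sound and complete. A quantum version appears in~\cite{FGVq} and is recalled
in~\cite{FMV}. The proof in~\cite[Appendix~B]{FGV} relies on both halves of the
acyclic $d$-separation theorem. For completeness it distinguishes two cases,
builds a parity model along a path in an auxiliary graph, and transports that
model back to the cyclic graph. Paths of general shape are handled through
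examples. We know of no shorter proof in the literature.

Here we work on the cyclic graph itself. The contributions are as follows.

\begin{enumerate}
\item \textbf{A correction.} The completeness statement printed in~\cite{FGV}
is false (Proposition~\ref{prop:counter}), so it cannot be proved word for
word. The cause is that cutting a cycle at a conditioned vertex creates a copy
of that vertex which is not conditioned on. Conditioning on the copy repairs
the definition.

\item \textbf{A short proof.} We prove the repaired theorem for all graphs and
all conditioning sets (Theorem~\ref{thm:main}). The same argument gives the
printed soundness statement in full, and the printed completeness statement
when the conditioning set contains no directed cycle. One construction supplies
a model with the required dependence whenever any such model exists, so every
true instance of the printed theorem is covered. The construction involves no
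choice of path and no case analysis.

\item \textbf{A connectivity test.} Although $p$-separation quantifies over a
family of graphs that can be exponentially large, the repaired notion is
decided by a single search in a subgraph of the original graph.
\end{enumerate}

Several ingredients are taken from earlier work. The framework and the product
formula of Proposition~\ref{prop:rule} are from~\cite{FGV}. For acyclic graphs,
the pruning test is Darwiche's~\cite[Chapter~4]{Darwiche}, a variant of the
moralization criterion of Lauritzen, Dawid, Larsen and Leimer~\cite{LDLL}. Our
soundness argument is the usual one for that criterion, and related arguments
were applied to cyclic graphs in~\cite{Spirtes,PD}. Minimizing the number of
colliders on a path is a standard device~\cite{GP}. That a loop can constrain
its parents is the point of Neal's example~\cite{Neal}, and~\cite{FGV} uses
modular sums to create dependence. To our knowledge, the counterexample, the
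identification of $p$-separation with the pruning test, and the counting model
used for completeness are new. Everything we use is proved below.

\paragraph{Notation.}
Throughout, $G=(V,E)$ is a finite directed graph. Self-loops are allowed and
count as directed cycles. The \emph{tail} of an edge $w\to v$ is $w$. We write
$\Pa(v)$ for the parents of $v$, and $\An(Y)$ for the set $Y$ together with its
ancestors. A \emph{walk} may traverse edges in either direction, and a
\emph{path} is a walk without repeated vertices. We fix disjoint sets
$V_1,V_2,V_3\subseteq V$, with $V_1$ and $V_2$ non-empty, and put
\[
Z=V_1\cup V_2\cup V_3 .
\]

\section{Functional causal models on cyclic graphs}
\label{sec:models}

This section recalls the setting of~\cite[Sections~2 and~3]{FGV}.

\begin{definition}[Functional causal model]
A \emph{model} on $G$ gives each vertex $v$ a variable $X_v$ with values in a
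non-empty finite set $\cX_v$, a finite error variable with distribution $p^v$,
and an equation $x_v=f^v(x_{\Pa(v)},u_v)$, where $u_v$ is the value of the
error. The \emph{kernel} of $v$ is
\[
P_v(x_v\mid x_{\Pa(v)})
=\sum_{u_v}p^v(u_v)\,\delta_{x_v,\,f^v(x_{\Pa(v)},u_v)} .
\]
\end{definition}

\subsection{Teleportation graphs}

\begin{definition}[Splitting vertices]
Let $S\subseteq V$ meet every directed cycle. The \emph{teleportation graph}
$G_S$ is obtained as follows. For each $v\in S$, add a pre-selection vertex
$R_v$, a post-selection vertex $T_v$ and edges $v\to T_v\leftarrow R_v$, and
replace every edge $v\to v'$ of $G$ by $R_v\to v'$.
\end{definition}

The quantum framework splits individual edges instead~\cite[Section~2]{FGVq}.

\begin{definition}[Splitting edges]
Let $F\subseteq E$ contain an edge of every directed cycle. The graph $G^F$ is
obtained by replacing each edge $e=(w\to v)$ of $F$ by
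$w\to T_e\leftarrow R_e\to v$, with new vertices $R_e$ and $T_e$.
\end{definition}

Both $G_S$ and $G^F$ are acyclic: the new vertices are sources or sinks, and
every directed cycle of $G$ has lost an edge.

\subsection{The probability rule}

A model on $G$ induces one on $G_S$. For $v\in S$, the vertex $R_v$ carries a
value $r_v\in\cX_v$ drawn from a distribution $\pi_v$, and the former children
of $v$ read $r_v$ in place of $x_v$. The vertex $T_v$ carries a bit that equals
$1$ with probability $\tau_v(x_v,r_v)$. These data must form a post-selected
teleportation protocol. This means that there is a constant $q_v>0$ such that
\begin{equation}\label{eq:tele}
\sum_{a\in\cX_v}p(a)\,\tau_v(a,r)\,\pi_v(r)=q_v\,p(r)
\end{equation}
for every distribution $p$ on $\cX_v$ and every $r\in\cX_v$. For instance, one
can take $\pi_v$ uniform and $\tau_v(a,r)=\delta_{a,r}$.

As $G_S$ is acyclic, its joint distribution is the product of its kernels. The
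model on $G$ is \emph{consistent} if the event that all $T_v$ equal $1$ has
positive probability. Its distribution $P$ is then the law of $(X_v)_{v\in V}$
conditioned on that event.

\begin{proposition}[Product formula \cite{FGV}]\label{prop:rule}
For any choice of $S$ and of the protocols, a model is consistent if and only
if $\prod_{v\in V}P_v(x_v\mid x_{\Pa(v)})$ is non-zero for some $x$. In that
case
\begin{equation}\label{eq:rule}
P(x)\ \propto\ \prod_{v\in V}P_v(x_v\mid x_{\Pa(v)}) .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:models}. In particular, $P(x)>0$ exactly when
$x$ solves all the equations for some error values of positive probability.

We write $X_i=(X_v)_{v\in V_i}$ for $i=1,2,3$. The statement
$X_1\indep X_2\mid X_3$ means that
$P(x_1,x_2\mid x_3)=P(x_1\mid x_3)P(x_2\mid x_3)$ for all $x_1,x_2$ and all
$x_3$ with $P(x_3)>0$.

\section{Soundness and completeness of $p$-separation}
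\label{sec:sep}

\subsection{Review of $d$-separation and $p$-separation}

An interior position of a walk is a \emph{collider} if both adjacent edges of
the walk point into it. Let $W$ be a vertex set disjoint from $V_1\cup V_2$. A
path from $V_1$ to $V_2$ is \emph{open} given $W$ if its colliders lie in
$\An(W)$ and its other vertices lie outside $W$. The sets $V_1$ and $V_2$ are
\emph{$d$-connected} given $W$ if there is an open path, and
\emph{$d$-separated} given $W$ otherwise.

\begin{definition}[Three forms of $p$-separation]\label{def:psep}
Given $V_3$, the sets $V_1$ and $V_2$ are
\begin{itemize}
\item \emph{$p$-separated} if they are $d$-separated in some $G_S$ given
$W_S=V_3\cup\{T_v: v\in S\}$;
\item \emph{$p^+$-separated} if they are $d$-separated in some $G_S$ given
$W_S^+=W_S\cup\{R_v: v\in S\cap V_3\}$;
\item \emph{$p^e$-separated} if they are $d$-separated in some $G^F$ given
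$W^F=V_3\cup\{T_e: e\in F\}$.
\end{itemize}
In each case, \emph{connected} means not separated.
\end{definition}

The first form is the definition printed in~\cite[Section~4.3]{FGV}. The second
is our repair. It is natural because post-selection forces $r_v=x_v$, so that
$R_v$ is known whenever $v$ is. The third form is the definition
of~\cite{FGVq}, with all vertices of $G$ observed.

\subsection{Failure of completeness for the printed definition}

Consider the following graph, shown next to its teleportation graph for
$S=\{c\}$.
\[
\begin{tikzpicture}[>=stealth,every node/.style={draw,minimum size=6mm}]
\node (a) at (-1.8,0) {$a$}; \node (b) at (1.8,0) {$b$};
\node (c) at (0,0.9) {$c$};  \node (d) at (0,-0.9) {$d$};
\draw[->] (c) to[bend left] (d); \draw[->] (d) to[bend left] (c);
\draw[->] (c)--(a); \draw[->] (c)--(b);
\draw[->] (d)--(a); \draw[->] (d)--(b);
\begin{scope}[xshift=6cm]
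\node (a2) at (-1.8,0) {$a$}; \node (b2) at (1.8,0) {$b$};
\node (r) at (0,0.9) {$R_c$}; \node (d2) at (0,-0.9) {$d$};
\node (c2) at (3.2,-0.9) {$c$}; \node (t) at (3.2,0.9) {$T_c$};
\draw[->] (r)--(d2); \draw[->] (d2)--(c2);
\draw[->] (c2)--(t); \draw[->] (r)--(t);
\draw[->] (r)--(a2); \draw[->] (r)--(b2);
\draw[->] (d2)--(a2); \draw[->] (d2)--(b2);
\end{scope}
\end{tikzpicture}
\]
The path $a\leftarrow R_c\to b$ is open given $\{c,d,T_c\}$, and splitting $d$
has the same effect. Yet $X_a$ and $X_b$ are generated independently from $X_c$
and $X_d$. The $2$-cycle can be replaced by any cyclic graph.

\begin{proposition}[Counterexample]\label{prop:counter}
Let $K$ be a directed graph with a directed cycle. Form $G$ by adding two
vertices $a,b$ and an edge from every vertex of $K$ to each of them. Let
$V_1=\{a\}$ and $V_2=\{b\}$, and let $V_3$ be the vertex set of $K$. Then $V_1$
and $V_2$ are $p$-connected given $V_3$, but $X_1\indep X_2\mid X_3$ holds in
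every consistent model on $G$.
\end{proposition}

The argument of~\cite[Appendix~B]{FGV} breaks at the assertion that a
$d$-separation in $G$ persists in every teleportation graph. In the picture,
$\{c,d\}$ $d$-separates $a$ from $b$ on the left but not on the right. Note also
that $a$ and $b$ are $p^e$-separated given $\{c,d\}$, as one sees by splitting
only the edge $c\to d$. Hence the vertex and edge definitions, which~\cite{FGV}
describes as equivalent, differ as they stand.

\subsection{The theorem and the pruned graph}

\begin{theorem}[$p$-separation theorem]\label{thm:main}
Let $G$ be a finite directed graph, and let $V_1,V_2,V_3$ be disjoint vertex
sets with $V_1$ and $V_2$ non-empty.
\begin{itemize}
\item[] \textbf{\textup{(Soundness)}} If $V_1$ and $V_2$ are $p$-, $p^+$- or
$p^e$-separated given $V_3$, then $X_1\indep X_2\mid X_3$ in every consistent
model on $G$.
\item[] \textbf{\textup{(Completeness)}} If they are $p^+$- or $p^e$-connected
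given $V_3$, then $X_1\indep X_2\mid X_3$ fails in some consistent model on
$G$. The same holds if they are $p$-connected given $V_3$ and no directed cycle
of $G$ lies entirely in $V_3$.
\end{itemize}
\end{theorem}

By Proposition~\ref{prop:counter}, the last hypothesis cannot be replaced by
any weaker condition on the subgraph induced by $V_3$. The proof of the theorem
goes through the following graph.

\begin{definition}[Pruned graph]
Repeatedly delete from $G$ a vertex outside $Z$ that has no remaining child,
until this is no longer possible. Let $A$ be the set of surviving vertices. The
\emph{pruned graph} $H$ has vertex set $A$, and its edges are the edges of $G$
between vertices of $A$ whose tail is not in $V_3$. We call $V_1$ and $V_2$
\emph{linked} if some walk in $H$ joins them.
\end{definition}

A vertex cannot be deleted before all its children are. Together with the
stopping rule, this gives two properties.
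\begin{itemize}
\item[(A1)] The set $A$ contains $Z$, every directed cycle, and every parent of
a vertex of $A$.
\item[(A2)] Every $w\in A\setminus Z$ has a child in $A$. We fix one and call
it $s(w)$.
\end{itemize}
Thus $A$ is the set of vertices from which a directed path leads to $Z$ or to a
directed cycle, whatever the order of deletion.

\begin{proposition}[The pruned graph decides independence]\label{prop:ci}
\leavevmode
\begin{enumerate}
\item[(a)] If $V_1$ and $V_2$ are not linked, then $X_1\indep X_2\mid X_3$ in
every consistent model on $G$.
\item[(b)] If they are linked, then $X_1\indep X_2\mid X_3$ fails in some
consistent model on $G$.
\end{enumerate}
\end{proposition}

\begin{proposition}[The pruned graph decides separation]\label{prop:graph}
\leavevmode
\begin{enumerate}
\item[(a)] If $V_1$ and $V_2$ are linked, then they are $p$-, $p^+$- and
$p^e$-connected given $V_3$.
\item[(b)] If they are not linked, then they are $p^+$- and $p^e$-separated
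given $V_3$. They are also $p$-separated given $V_3$ if no directed cycle lies
entirely in $V_3$.
\end{enumerate}
\end{proposition}

Parts (a) of the two propositions give soundness, and parts (b) give
completeness. This proves Theorem~\ref{thm:main}. The propositions of this
section are proved in Appendix~\ref{app:sep}.

\subsection{Examples}

\paragraph{A loop as a collider.}
Take $v_3\to v_1\rightleftarrows v_2\leftarrow v_4$, an example
from~\cite{FGV}, with $V_1=\{v_3\}$, $V_2=\{v_4\}$ and $V_3=\emptyset$. Nothing
is pruned, so $V_1$ and $V_2$ are linked. In the model built for
Proposition~\ref{prop:ci}(b), each vertex draws a bit. The vertex $v_i$ sets
$m_i=1$ if its bit differs from that of some parent, and $m_i=0$ otherwise. The
loop also carries counters with equations
\[
c_1=m_1+c_2,\qquad c_2=m_2+c_1 \pmod 5 .
\]
Adding them gives $m_1=m_2=0$. All four bits must therefore agree, and $v_3$
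and $v_4$ are correlated. If instead $V_3=\{v_1,v_2\}$, both edges of the loop
are absent from $H$, and $v_3$ and $v_4$ are conditionally independent in every
consistent model.

\paragraph{Acyclic graphs.}
If $G$ is acyclic then $A=\An(Z)$, and by Lemma~\ref{lem:walk} below being
linked is the same as being $d$-connected. The acyclic $d$-separation theorem
for finite models is therefore a consequence of the proof.

\section{Discussion and outlook}

A conditional independence holds in all consistent finite models on a directed
graph exactly when the two sets are disconnected in the pruned graph. The test
is the familiar acyclic one, and cycles matter only in that pruning cannot
remove them. We close with three remarks.

\begin{enumerate}
\item \textbf{Algorithms.} Pruning and testing connectivity both take time
$O(|V|+|E|)$. Hence $p^+$- and $p^e$-separation can be decided in linear time,
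which may be useful for causal discovery.

\item \textbf{Alphabet size.} Our model for completeness has variables with at
most $2(|V|+1)$ values, whereas the construction in~\cite{FGV} is binary. The
theorem asks only for finite alphabets. The extra values are what let us avoid
analyzing the shape of a path.

\item \textbf{Quantum models.} Proposition~\ref{prop:graph} is purely
graph-theoretic, and Proposition~\ref{prop:counter} does not affect the
edge-splitting definition of~\cite{FGVq}. Our soundness proof is classical, and
we make no claim about soundness for quantum models.
\end{enumerate}

\appendix

\section{Proofs of Section~\ref{sec:models}}
\label{app:models}

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
Taking a point mass for $p$ in~\eqref{eq:tele} gives
$\tau_v(x_v,r_v)\pi_v(r_v)=q_v\,\delta_{x_v,r_v}$. Multiply the kernels of
$G_S$ and sum over the values $r_v$. Each $r_v$ is thereby replaced by $x_v$,
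so the probability that $X=x$ and all $T_v$ equal $1$ is
\[
\prod_{v\in S}q_v\ \prod_{v\in V}P_v(x_v\mid x_{\Pa(v)}) .
\]
The first product is a positive constant.
\end{proof}

\section{Proofs of Section~\ref{sec:sep}}
\label{app:sep}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Any set $S$ that meets all directed cycles contains a vertex $v$ of $K$. The
path $a\leftarrow R_v\to b$ in $G_S$ is open given $W_S$, because
$R_v\notin W_S$. So $V_1$ and $V_2$ are $p$-connected. On the other hand,
\eqref{eq:rule} has the form $g(x_3)\,P_a(x_a\mid x_3)\,P_b(x_b\mid x_3)$,
which factorizes once $x_3$ is fixed.
\end{proof}

\subsection{Independence}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
(a) Sum~\eqref{eq:rule} over the variables of the deleted vertices, in the order
of deletion. When its turn comes, a vertex has no remaining child. Its variable
then occurs only as the first argument of its own kernel, which sums to $1$.
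Hence
\[
P(x_A)\ \propto\ \prod_{v\in A}P_v(x_v\mid x_{\Pa(v)}) .
\]
Fix $x_3$ with $P(x_3)>0$. The factor of $v$ now depends only on the variables
of $v$ and of its parents outside $V_3$, and all these vertices lie in one
connected component of $H$. So, given $x_3$, different components are
independent. No component meets both $V_1$ and $V_2$, and thus
$X_1\indep X_2\mid X_3$.

\medskip
(b) Let $N=|A|+1$. Vertices outside $A$ get constant variables. A vertex
$v\in A$ gets a uniformly random error bit $u_v$ and a variable
$x_v=(b_v,c_v)\in\{0,1\}\times\mathbb{Z}_N$, made of a bit and a counter. Put
\[
m_v=\begin{cases}
1&\text{if } b_w\neq u_v \text{ for some edge } w\to v \text{ of } H,\\
0&\text{otherwise,}
\end{cases}
\]
and take the equations
\begin{equation}\label{eq:model}
b_v=\begin{cases}u_v& \text{if } v\notin V_3,\\ 0& \text{if } v\in V_3,\end{cases}
\qquad\qquad
c_v=m_v+\sum_{\substack{w\in A\setminus Z\\ s(w)=v}}c_w \pmod N .
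\end{equation}
The right-hand sides involve only $u_v$ and the variables of parents of $v$, so
this is a model on $G$. The tail $w$ of an edge of $H$ is outside $V_3$, so
$b_w=u_w$ for every such tail.

For $\beta\in\{0,1\}$, set every $u_v$ equal to $\beta$. Then every $m_v$ is
$0$, and setting all counters to $0$ gives a solution $x^\beta$. In particular
the model is consistent. The solutions $x^0$ and $x^1$ take the same value
$x_3$ on $V_3$. Writing $x^\beta_i$ for the restriction to $V_i$, we obtain
\[
P(x^0_1\mid x_3)>0\qquad\text{and}\qquad P(x^1_2\mid x_3)>0 .
\]
It remains to show that $P(x^0_1,x^1_2\mid x_3)=0$. Suppose that some solution
takes the values $x^0_1$, $x^1_2$ and $x_3$. Its counters vanish on $Z$. Add the
counter equations in~\eqref{eq:model} over all $v\in A$. By (A2), each $c_w$
with $w\in A\setminus Z$ occurs exactly once on each side, so
\[
\sum_{v\in A}m_v\ \equiv\ \sum_{z\in Z}c_z\ =\ 0 \pmod N .
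\]
The left-hand side is an integer between $0$ and $N-1$, so every $m_v$ is $0$.
Hence $u_w=u_v$ for every edge $w\to v$ of $H$, and $u$ is constant on each
component of $H$. But $u$ is $0$ on $V_1$ and $1$ on $V_2$, and these sets are
linked. This is a contradiction.
\end{proof}

\subsection{Separation}

The next lemma is the acyclic pruning criterion~\cite{Darwiche}. We include a
proof to keep the argument self-contained.

\begin{lemma}\label{lem:walk}
Let $V_1,V_2,W$ be disjoint vertex sets in an acyclic graph $D$, and let
$B=\An(V_1\cup V_2\cup W)$. Call a walk from $V_1$ to $V_2$ \emph{free} if it
stays in $B$ and none of its edges has its tail in $W$. Then $V_1$ and $V_2$
are $d$-connected given $W$ if and only if a free walk exists.
\end{lemma}

\begin{proof}
A path from $V_1$ to $V_2$ is open exactly when none of its edges has its tail
in $W$ and all its colliders lie in $\An(W)$. From any vertex of an open path,
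following the arrows along the path leads to a collider or an endpoint. So an
open path stays in $B$ and is free.

Conversely, among the free walks with the fewest colliders, take a shortest one.
Suppose it visits a vertex twice, and cut out the stretch between the two
visits. If the merged position is a collider, then the old walk had arrows
pointing into that stretch from both sides, so the stretch, ends included,
contained a collider. We get a shorter free walk with no more colliders, which
is impossible. So the walk is a path.

Suppose a collider $y$ of this path lies outside $\An(W)$. As $y\in B$, there is
a directed path, possibly of length $0$, from $y$ to $V_1$ or to $V_2$, say to
$V_1$. It stays in $B$ and avoids $W$. Traverse it backwards in place of the
part of our path before $y$. This gives a free walk with fewer colliders, which
is again impossible. So the path is open.
\end{proof}

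\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Let $(D,W)$ denote one of the pairs $(G_S,W_S)$, $(G_S,W_S^+)$ or $(G^F,W^F)$,
and let $B$ be as in Lemma~\ref{lem:walk}. Call an edge of $G$ \emph{cut} if it
is not an edge of $D$.

\medskip
(a) Consider any such pair. The set $B$ contains the post-selection vertices and
their parents. So it contains all new vertices and the tails of all cut edges.
From any $v\in A$, follow $v\to s(v)\to s(s(v))\to\cdots$ until reaching $Z$ or
the tail of a cut edge. This must happen, because the edges used until then
belong to the finite acyclic graph $D$. Hence $A\subseteq B$.

Take a walk in $H$ from $V_1$ to $V_2$, and replace each cut edge $w\to v$ by
the corresponding detour $w\to T\leftarrow R\to v$ in $D$. Since $w\notin V_3$,
neither $w$ nor $R$ is in $W$. The new walk is free, so $V_1$ and $V_2$ are
$d$-connected in $D$ given $W$.

\medskip
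(b) For each form of separation we choose one pair $(D,W)$, and show that a
free walk in $D$ would collapse to a walk in $H$ from $V_1$ to $V_2$. The claim
then follows from Lemma~\ref{lem:walk}. We split only vertices or edges inside
$A$. By (A1), the set formed by $A$ and the new vertices is then closed under
taking parents in $D$, so it contains $B$.

For $p^+$-separation take $S=A$, which meets every directed cycle by (A1). For
$p$-separation take $S=A\setminus V_3$. This set meets every directed cycle
under the extra hypothesis, and $W_S=W_S^+$ for it. In both cases, identify
$R_v$ and $T_v$ with $v$. The edges into $T_v$ collapse. Any other edge of a
free walk has the form $w\to v$ or $R_w\to v$ with $w,v\in A$. Its tail is
outside $W_S^+$, so $w\notin V_3$ and it becomes the edge $w\to v$ of $H$.

For $p^e$-separation, let $F$ consist of all edges between vertices of $A$, and
consider $e=(w\to v)\in F$. If $w\notin V_3$, identify $R_e$ and $T_e$ with $w$.
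The detour then becomes the edge $e$ of $H$. If $w\in V_3$, identify them with
$v$. A free walk does not use $w\to T_e$, and the other two edges of the detour
collapse.
\end{proof}

\end{document}
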